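\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\risk}{\mathrm{risk}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\I}{\mathcal I}
\newcommand{\hp}{\widehat p}
\newcommand{\hx}{\widehat x}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\up}[1]{{#1}^{\uparrow}}
\newcommand{\OneLP}{\textsf{OneLP}}
\newcommand{\Mix}{\textsf{Mix}}

\title{A Short Proof of the Approximation Scheme for Risk-Averse\\
Stochastic LPs with Black-Box Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swamy (2008) gave a fully polynomial approximation scheme for the LP-relaxations of 2-stage
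stochastic problems with a probabilistic budget constraint, when the distribution is
available only through samples. We give a short, self-contained proof of this theorem by
way of a simpler algorithm. The first-stage decision comes from solving the LP once on a
sample, with a slightly larger probability threshold, and rounding up. The analysis
consists of one statement, applied twice, which transfers solutions in either direction
between the true LP and the sample LP. It uses no dual programs, no subgradients, and no
earlier theorem on sample average approximation. The only outside tools are Hoeffding's
inequality, Markov's inequality, and polynomial-time linear programming.
\end{abstract}

\section{Introduction}

In a 2-stage stochastic problem we buy some resources in advance, observe a random
\emph{scenario}, and then buy whatever else the scenario requires, at prices that are
higher by a factor of at most $\lambda$. The \emph{risk-averse budget model} of
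Swamy~\cite{Swamy08,Swamy11} asks for minimum expected cost under the condition that the
second-stage cost exceeds a budget $B$ with probability at most $\rho$. The distribution
is a \emph{black box}: we can draw from it, and we know nothing else about it.

Swamy's approximation algorithms for this model all start from an LP-relaxation in which a
variable $r_A$ records the extent to which scenario $A$ is excused from the budget, and the
expectation of $r_A$ is at most $\rho$. The main theorem of that
work~\cite[Theorem~3.3]{Swamy08} says that this LP can be solved in polynomial time to
within a factor $1+\epsilon$ in the cost and a factor $1+\kappa$ in the threshold $\rho$.
What makes the theorem difficult is that the bound on the expectation of $r_A$ ties
together the second-stage decisions of all scenarios, most of which are never sampled.

The proof in~\cite{Swamy08} moves this constraint into the objective with a multiplier
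$\Delta$, and solves a separate sampled problem for each of many values of $\Delta$. To
show that each sampled problem is faithful, it derives subgradients from the dual of the
second-stage LP, shows that the sampled and true subgradients are close on a special net,
and invokes a theorem of Swamy and Shmoys~\cite{SwamyS05} that turns closeness of
subgradients into near-optimality. A further round of sampling selects the multiplier. We
know of no other proof.

\medskip\noindent{\bf Our results.\ }
We prove the same guarantees (Theorem~\ref{main}) for an algorithm that draws one sample
and solves the risk-averse LP on it once. The proof rests on two observations.

First, let $b_A$ be the cost of serving scenario $A$ when nothing is bought in advance.
Suppose that we spend $w\cdot x$ in stage~I, and then choose the second-stage decision that
minimizes its cost plus $\Delta r_A$. The cost of this decision lies between
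$b_A-\lambda\,w\cdot x$ and $b_A+\Delta$. So once $b_A$ is subtracted, Hoeffding's
inequality applies, and a union bound covers all $x$ and $\Delta$ in a finite grid.

Second, under any distribution, every solution of reasonable cost can be replaced, at
little loss, by a mixture of two of these grid solutions. Hence solutions can be carried
from the true distribution to the empirical one, and also back (Theorem~\ref{transfer}).
We carry the true optimum forward and the empirical optimum back. The mean of $b_A$, which
a small sample cannot estimate, cancels between the two steps.

The sample size depends only doubly logarithmically on the first-stage costs and on the
additive error. The multiplicative form of the guarantee holds without the lower bound on
scenario costs assumed in~\cite{Swamy08}. The same proof also covers facility location
(Section~\ref{apps}), for which~\cite{Swamy08} needs a separate study of optimal dual
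solutions. We do not revisit the rounding procedures or the sampling lower bounds of that
paper.

\medskip\noindent{\bf Related work.\ }
The closest work is~\cite{Swamy08} itself, and we keep several of its ideas: putting a
price $\Delta$ on $r_A$, trying prices in geometric progression, mixing the solutions for
two neighboring prices, and paying for an error proportional to $\Delta$ out of the slack
in the threshold. The pilot sample that removes the additive error is adapted
from~\cite{ShmoysS06,Swamy08}.

For 2-stage problems without a probabilistic constraint, Shmoys and Swamy~\cite{ShmoysS06}
gave an approximation scheme in the black-box model. Polynomial bounds for \emph{sample
average approximation} (SAA), that is, for solving the problem on the empirical
distribution, were proved in~\cite{SwamyS05,CharikarCP05,NemirovskiS06}. Comparing the
second-stage cost with $b_A$ and taking a union bound over a grid are ideas of Charikar,
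Chekuri and P\'al~\cite{CharikarCP05}. As~\cite{Swamy08} points out, their theorem does
not apply here, because pricing $r_A$ destroys the bound $\lambda$ on cost inflation. Our
first observation is that no such bound is needed for the priced problem: the price moves
the optimal value of a scenario by at most $\Delta$, whatever $x$ is.

Relaxing the threshold in a sampled problem is standard for chance
constraints~\cite{LuedtkeA08} and expected-value constraints~\cite{WangA08}. In those
results the constraint concerns one finite-dimensional decision vector, whereas here it
concerns a decision for every scenario. Learning prices on a sample and applying them to
unseen inputs is familiar from online allocation; see Devanur and Hayes~\cite{DevanurH09}.

\section{Preliminaries}

We write $\I$ for the input size. It includes the encoding length of a single scenario, and
drawing a scenario counts as one step. Numbered results of Swamy are cited from the arXiv
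version~\cite{Swamy08}. We use the following concentration bound.

\begin{lemma}[Hoeffding~\cite{Hoeffding63}]\label{hoeffding}
The average of $N$ independent copies of a random variable with values in an interval of
length $L$ differs from its mean by more than $\eta L$ with probability at most
$2e^{-2\eta^2N}$.
\end{lemma}

\section{The risk-averse budgeted set cover problem}\label{setcover}

There are $m$ sets covering a universe, with first-stage costs $w\in\mathbb R_{\ge0}^m$, a
budget $B\ge0$, and a threshold $\rho\in(0,1]$. A scenario $A$ consists of a subset of the
universe, also denoted $A$, and second-stage costs $w^A$ with $0\le w^A\le\lambda w$, where
$\lambda\ge1$ is known. The black box draws from a distribution $p$ on a finite but
arbitrarily large collection of scenarios. For a vector $x$ indexed by the sets and an
element $e$, put $x(e)=\sum_{S\ni e}x_S$.

Given a first-stage vector $x\in[0,1]^m$, a \emph{recourse} for $x$ in scenario $A$ is a
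nonnegative triple $(y_A,z_A,r_A)$ such that
\begin{equation}\label{recourse}
x(e)+y_A(e)+r_A\ge1\ \text{ and }\ x(e)+y_A(e)+z_A(e)\ge1\quad\text{for all }e\in A,
\qquad w^A\cdot y_A\le B.
\end{equation}
Its cost is $c_A=w^A\cdot(y_A+z_A)$. (Allowing $x_S>1$ would gain nothing.) A
\emph{solution} $\pi$ is a first-stage vector $x$ together with a recourse in every
scenario. Convex combinations of solutions are solutions, and a solution remains one if $x$
is increased. For a distribution $q$ on scenarios, define
\[
\cost_q(\pi)=w\cdot x+\sum_Aq_Ac_A,\qquad \risk_q(\pi)=\sum_Aq_Ar_A,
\]
and consider the linear program
\[
\LP(q,\sigma):\qquad \min\ \cost_q(\pi)\quad\text{s.t.}\quad\risk_q(\pi)\le\sigma .
\]
Only the scenarios in the support of $q$ play a role in it. The relaxation (RASC-P)
of~\cite{Swamy08} is $\LP(p,\rho)$, and $\OPT$ denotes its value. Put $W=1+\sum_Sw_S$.
Buying every set in stage~I shows that each $\LP(q,\sigma)$ with $\sigma\ge0$ has value at
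most $W$.

Let $b_A=\min\{w^A\cdot z:\ z\ge0,\ z(e)\ge1\text{ for all }e\in A\}$, and let $z^0_A$
attain this minimum. The \emph{net cost} of a solution is
\[
\net_q(\pi)=\cost_q(\pi)-\sum_Aq_Ab_A=w\cdot x+\sum_Aq_A(c_A-b_A).
\]

\begin{claim}\label{range}
Fix $x$ and $A$.
{\rm(a)} Every recourse has $c_A-b_A\ge-\lambda\,w\cdot x$.
{\rm(b)} For $\Delta>0$, a recourse minimizing $c_A+\Delta r_A$ has $r_A\le1$ and
$c_A-b_A\le\Delta$.
\end{claim}

\begin{proof}
(a) The vector $x+y_A+z_A$ covers $A$, so
$b_A\le w^A\cdot x+c_A\le\lambda\,w\cdot x+c_A$.
(b) A value $r_A>1$ could be lowered to $1$. Also $(0,z_A^0,1)$ is a recourse, so the
minimum is at most $b_A+\Delta$.
\end{proof}

\subsection{Solving the risk-averse LP}\label{solve}

To \emph{return a solution} means to return $x$ together with a deterministic
polynomial-time rule that computes the recourse in any given scenario. The following is
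Theorem~3.3 of~\cite{Swamy08}, with the procedure \OneLP{} of Figure~\ref{alg} in place of
the procedure \textsf{RiskAlg} used there. Values of $\epsilon,\gamma,\kappa$ above $1$ can
be replaced by $1$.

\begin{theorem}\label{main}
Let $\epsilon,\gamma,\kappa,\delta\in(0,1]$. In time
$\poly\bigl(\I,\frac{\lambda}{\epsilon\kappa\rho},\log\frac1\gamma,\log\frac1\delta\bigr)$,
\OneLP{} returns a solution $\pi$ that, with probability at least $1-\delta$, satisfies
\[
\text{\rm(i)}\ \ \cost_p(\pi)\le(1+\epsilon)\OPT+\gamma,\qquad\qquad
\text{\rm(ii)}\ \ \risk_p(\pi)\le\rho(1+\kappa).
\]
Moreover, the bound in {\rm(i)} can be replaced by $(1+2\epsilon)\OPT$, with running time
$\poly\bigl(\I,\frac{\lambda}{\epsilon\kappa\rho},\log\frac1\delta\bigr)$.
\end{theorem}

The algorithm uses the parameters
\[
\eta=\frac{1}{\bigl\lceil8\max\{\frac\lambda\epsilon,\frac1{\kappa\rho}\}\bigr\rceil},
\qquad
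k=\Bigl\lceil\log_{1+\eta}\frac{10W}{\eta\gamma}\Bigr\rceil,
\qquad
N=\Bigl\lceil\frac1{2\eta^2}\ln\frac{4(k+1)^{m+1}}{\delta}\Bigr\rceil,
\]
the grid $G=\{(1+\eta)^{-i}:0\le i\le k\}$, and the prices
$\Delta_j=\frac W\eta(1+\eta)^{j-k}$ for $0\le j\le k$. Thus
\[
\eta\lambda\le\epsilon/8,\qquad \eta\le\kappa\rho/8,\qquad
\Delta_0\le\gamma/10,\qquad \eta\Delta_k=W.
\]
For $x\in[0,1]^m$, let $\up x\in G^m$ be obtained by rounding each coordinate up to the
nearest point of $G$. Since $\up x_S\le(1+\eta)x_S+(1+\eta)^{-k}$, we have
\begin{equation}\label{rounding}
w\cdot\up x\le(1+\eta)\,w\cdot x+\Delta_0 .
\end{equation}
Let $\pi(x,j)$ be the solution with first-stage vector $x$ whose recourse in each scenario
$A$ minimizes $c_A+\Delta_jr_A$. This recourse is computed by a fixed deterministic LP
algorithm, so it depends only on $(x,j,A)$ and not on the sample.

\begin{figure}[t]
\centering
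\fbox{\begin{minipage}{0.93\textwidth}\small
\textbf{\OneLP}$(\epsilon,\gamma,\kappa,\delta)$
\begin{enumerate}\itemsep=0pt
\item[A1.] Draw $N$ independent scenarios, and let $\hp$ be their empirical distribution.
\item[A2.] Find an optimal solution $\hpi$ of $\LP(\hp,\rho+4\eta)$. Let $\hx$ be its
first-stage vector.
\item[A3.] Return $\Mix(\hx,\hp,\rho+4\eta)$.
\end{enumerate}
\textbf{\Mix}$(x,q,\sigma)$
\begin{enumerate}\itemsep=0pt
\item[M1.] Find the smallest $j\in\{0,\dots,k\}$ with
$\risk_q(\pi(\up x,j))\le\sigma+3\eta$.
\item[M2.] If $j=0$, return $\pi(\up x,0)$. Otherwise, return the convex combination of
$\pi(\up x,j-1)$ and $\pi(\up x,j)$ for which $\risk_q$ equals $\sigma+3\eta$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm. Its first-stage decision is $\up\hx$; the prices serve only to
define the recourse.}
\label{alg}
\end{figure}

The analysis rests on the next statement, in which the true and the empirical distributions
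play symmetric roles.

\begin{theorem}[Transfer theorem]\label{transfer}
With probability at least $1-\delta$, the following holds both for $(q,q')=(p,\hp)$ and for
$(q,q')=(\hp,p)$. If $\pi$ is any solution with first-stage vector $x$ such that
$\cost_q(\pi)\le W$ and $\risk_q(\pi)\le\sigma\le\frac32$, then $\pi'=\Mix(x,q,\sigma)$ is
well defined, and
\[
\risk_{q'}(\pi')\le\sigma+4\eta,\qquad\quad
\net_{q'}(\pi')\le\net_q(\pi)+2\eta\lambda\,w\cdot\up x+3\Delta_0 .
\]
\end{theorem}

\paragraph{Analysis.}
We deduce Theorem~\ref{main} first, and prove Theorem~\ref{transfer} in
Section~\ref{transferproof}.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that the conclusion of Theorem~\ref{transfer} holds. Let $\pi^*$ be an optimal
solution of $\LP(p,\rho)$, with first-stage vector $x^*$, and let $\pi$ be the output. We
have $\cost_p(\pi^*)\le W$, $\cost_{\hp}(\hpi)\le W$ and $\rho+4\eta\le\frac32$, so both
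$\pi^*$ and $\hpi$ can be transferred.

Transferring $\pi^*$ from $p$ to $\hp$ gives a feasible solution of $\LP(\hp,\rho+4\eta)$.
Among such solutions $\hpi$ minimizes $\cost_{\hp}$, and hence also $\net_{\hp}$. So
\[
\net_{\hp}(\hpi)\le\net_p(\pi^*)+2\eta\lambda\,w\cdot\up{(x^*)}+3\Delta_0 .
\]
Transferring $\hpi$ from $\hp$ to $p$ gives the output $\pi$. So
$\risk_p(\pi)\le\rho+8\eta\le\rho(1+\kappa)$, which is (ii), and
\[
\net_p(\pi)\le\net_{\hp}(\hpi)+2\eta\lambda\,w\cdot\up\hx+3\Delta_0 .
\]
Combine the two displays and add $\sum_Ap_Ab_A$ to both sides. Since
$2\eta\lambda\le\frac\epsilon4$, $w\cdot\up\hx\le\cost_p(\pi)$, and
$w\cdot\up{(x^*)}\le2\OPT+\Delta_0$ by~\eqref{rounding}, we get
\[
\bigl(1-\tfrac\epsilon4\bigr)\cost_p(\pi)\le\bigl(1+\tfrac\epsilon2\bigr)\OPT+7\Delta_0 .
\]
This implies (i), because $1+\frac\epsilon2\le(1+\epsilon)(1-\frac\epsilon4)$ and
$\frac43\cdot7\Delta_0\le\gamma$.

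The algorithm solves one LP on $N$ scenarios and at most $(k+1)N$ single-scenario LPs. As
$k=O\bigl(\frac1\eta\log\frac W{\eta\gamma}\bigr)$, this takes the stated time. The output
is described by $\up\hx$, the index $j$ and one mixing weight, and its recourse in any
scenario is found by solving at most two single-scenario LPs.

\medskip\noindent{\bf Removing the additive error.\ }
Let $b=\sum_Ap_Ab_A$. Claim~\ref{range}(a), applied to $\pi^*$, gives $b\le\lambda\OPT$.
Put $\alpha=\min\{\rho,1/\lambda\}$, draw a pilot sample of
$M=\lceil\alpha^{-1}\ln(2/\delta)\rceil$ scenarios, and let $\bar b$ be the average of
$b_A$ over it.

If $\bar b>0$, run \OneLP{} on a fresh sample with
$\gamma=\min\{1,\epsilon\delta\bar b/\lambda\}$. By Markov's inequality, the event
$\bar b>b/\delta$ has probability at most $\delta$, and outside it $\gamma\le\epsilon\OPT$.
A positive $b_A$ is at least the smallest positive entry of $w^A$, so
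$\bar b\ge2^{-\I}/M$, and $\log\frac1\gamma$ is polynomially bounded. (The assumption
$(*)$ made in~\cite{Swamy08} implies $b_A\ge1$ for all $A\ne\emptyset$. Under it,
$\bar b\ge1/M$ regardless of encoding lengths.)

If $\bar b=0$, return $x=0$ with the recourse $(z_A^0,0,0)$ when $b_A=0$, and $(0,z^0_A,1)$
otherwise. This solution has cost $b$ and risk $P=\Pr_A[b_A>0]$. If $P>\alpha$, then
$\bar b=0$ has probability at most $(1-\alpha)^M\le\delta$. If $P\le\alpha$, the solution
is feasible. It is also optimal: applying Claim~\ref{range}(a) to the scenarios with
$b_A>0$ shows that every solution costs at least $w\cdot x+b-P\lambda\,w\cdot x\ge b$.

The total failure probability is at most $3\delta$, and we replace $\delta$ by $\delta/3$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{transfer}}\label{transferproof}

The sample is used only through the following lemma.

\begin{lemma}\label{close}
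With probability at least $1-\delta$, every solution $\pi=\pi(x,j)$ with $x\in G^m$ and
$0\le j\le k$ satisfies
\[
|\risk_p(\pi)-\risk_{\hp}(\pi)|\le\eta,\qquad\quad
|\net_p(\pi)-\net_{\hp}(\pi)|\le\eta\,(\lambda\,w\cdot x+\Delta_j).
\]
\end{lemma}

\begin{proof}
Fix $(x,j)$. By Claim~\ref{range}, $r_A\in[0,1]$ and
$c_A-b_A\in[-\lambda\,w\cdot x,\ \Delta_j]$ for every $A$. So by Lemma~\ref{hoeffding},
each of the two inequalities fails with probability at most $2e^{-2\eta^2N}$. There are
$(k+1)^{m+1}$ pairs $(x,j)$, and $4(k+1)^{m+1}e^{-2\eta^2N}\le\delta$.
\end{proof}

Now let $q,q',\pi,x,\sigma$ be as in Theorem~\ref{transfer}. We first compare $\pi'$ with
$\pi$ under $q$; this step holds for every sample. Replacing $x$ by $\up x$ in $\pi$ gives
a solution whose risk under $q$ is at most $\sigma$, and whose cost under $q$ is
\[
C=\cost_q(\pi)+w\cdot(\up x-x)\le2W .
\]
Write $C_i$ and $R_i$ for the cost and risk of $\pi(\up x,i)$ under $q$. Since
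$\pi(\up x,i)$ minimizes $c_A+\Delta_ir_A$ in every scenario,
\begin{equation}\label{price}
C_i+\Delta_iR_i\le C+\Delta_i\sigma\qquad(0\le i\le k).
\end{equation}
In particular $R_k\le\sigma+2W/\Delta_k=\sigma+2\eta$. So the index $j$ of step M1 exists,
$\pi'$ is well defined, and $\risk_q(\pi')\le\sigma+3\eta$. We claim that
\begin{equation}\label{slack}
\cost_q(\pi')+\eta\Delta_j\le C+2\Delta_0 .
\end{equation}
Note that $\sigma+\eta\le2$. For $j=0$, the claim is then immediate from~\eqref{price}. For
$j>0$, \eqref{price} gives $C_i+\Delta_{j-1}R_i\le C+\Delta_j\sigma$ for both
$i\in\{j-1,j\}$. Averaging with the weights of step M2 yields
\[
\cost_q(\pi')+\Delta_{j-1}(\sigma+3\eta)\le C+\Delta_j\sigma .
\]
Since
$\Delta_{j-1}(\sigma+3\eta)\ge\Delta_{j-1}(1+\eta)(\sigma+\eta)=\Delta_j(\sigma+\eta)$,
this proves~\eqref{slack}.

We now pass from $q$ to $q'$, assuming the event of Lemma~\ref{close}. The solution $\pi'$
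is a convex combination of solutions covered by that lemma, with prices at most $\Delta_j$.
Hence $\risk_{q'}(\pi')\le\sigma+4\eta$, and
\begin{align*}
\net_{q'}(\pi')
&\le\net_q(\pi')+\eta\Delta_j+\eta\lambda\,w\cdot\up x\\
&\le\net_q(\pi)+w\cdot(\up x-x)+2\Delta_0+\eta\lambda\,w\cdot\up x
&&\text{by~\eqref{slack}}\\
&\le\net_q(\pi)+2\eta\lambda\,w\cdot\up x+3\Delta_0
&&\text{by~\eqref{rounding} and }\lambda\ge1 .
\end{align*}
This proves Theorem~\ref{transfer}. \qed

\section{Applications to other problems}\label{apps}

The proof of parts (i) and (ii) of Theorem~\ref{main} uses only three properties of set
cover.
\begin{enumerate}\itemsep=0pt
\item[(P1)] Recourses are defined by linear constraints and have a nonnegative linear cost,
and the LPs met by the algorithm can be solved in polynomial time. A recourse for $x$ is
also a recourse for every $x'\ge x$.
\item[(P2)] Claim~\ref{range} holds for some numbers $b_A$.
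\item[(P3)] We know a number $W\ge1+\sum_Sw_S$, of polynomial encoding length, that bounds
the value of $\LP(q,\sigma)$ whenever this LP is feasible.
\end{enumerate}

\subsection{Covering problems}

Vertex cover and multicut on trees are special cases of set cover. So is minimum $s$-$t$
cut, with paths as elements. There the constraints~\eqref{recourse} are separated by
shortest-path computations, and $N$ does not depend on the number of elements. Properties
(P1)--(P3) are also unaffected if the budget varies with the scenario.

The LP for the risk-averse robust model~\cite[Section~3.2]{Swamy08} omits $z_A$ and the
second covering constraint in~\eqref{recourse}, and has objective $w\cdot x$. Here
$c_A=0$, so (P2) holds with $b_A=0$ and $\lambda=1$. We recover (i) and (ii) with a sample
size that does not depend on cost inflation.

\subsection{Facility location}

Now $x_i$ is the extent to which facility $i$ is opened in stage~I, and $w$ and
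$w^A\le\lambda w$ are opening costs. A scenario is a set of clients, and $d_{i\ell}\ge0$ is
the cost of assigning client $\ell$ to facility $i$. In the relaxation (RAFL-P)
of~\cite{Swamy08}, a recourse in scenario $A$ consists of openings $y,z$, assignments $u,v$
and a number $r$, all nonnegative, such that for all $\ell\in A$ and all $i$,
\begin{gather*}
\sum_{i}u_{i\ell}+r\ge1,\qquad\sum_{i}(u_{i\ell}+v_{i\ell})\ge1,\qquad
u_{i\ell}\le x_i+y_i,\qquad u_{i\ell}+v_{i\ell}\le x_i+y_i+z_i,\\
w^A\cdot y+\sum_{i,\,\ell\in A}d_{i\ell}u_{i\ell}\le B .
\end{gather*}
Its cost is $c_A=w^A\cdot(y+z)+\sum_{i,\,\ell\in A}d_{i\ell}(u_{i\ell}+v_{i\ell})$. The
next theorem is~\cite[Theorem~4.3]{Swamy08}.

\begin{theorem}
The guarantees of Theorem~\ref{main} hold for the facility-location LP whenever it is
feasible.
\end{theorem}

\begin{proof}
Property (P1) is clear. For (P2), let $b_A$ be the value of the ordinary facility-location
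LP for the clients in $A$ with opening costs $w^A$. Any recourse gives the feasible point
$(x+y+z,\,u+v)$ of that LP, which proves Claim~\ref{range}(a). An optimal point of that LP,
used as $(z,v)$ with $y=u=0$ and $r=1$, is a recourse of cost $b_A$, which proves
Claim~\ref{range}(b).

For (P3), take a feasible solution, and lower first $v$ and then $u$ until
$\sum_i(u_{i\ell}+v_{i\ell})=1$ for every client in every scenario. This preserves
feasibility, and shows that requiring $x\le1$ loses nothing. We may then set every $x_i$ to
$1$ and $y=z=0$. So $W=1+\sum_iw_i+\sum_\ell\max_id_{i\ell}$ suffices.

The sample LP in step A2 may now be infeasible, in which case the algorithm reports failure.
The first transfer in the proof of Theorem~\ref{main} shows that this does not happen in
the event of Lemma~\ref{close}. The additive error is removed as before. A positive $b_A$
is the value of an LP of polynomial size, so it is at least $2^{-\poly(\I)}$. When $b_A=0$,
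an optimal point used as $(y,u)$ is a recourse for $x=0$ with $c_A=r=0$.
\end{proof}

\end{document}
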